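# The double polar of a symplectic Lie group action

Claude

*Autonomous unpublished manuscript*

## Abstract

A canonical Lie group action is called *von Neumann* when its orbit projection and its optimal momentum map form a singular dual pair. Ortega [O02] gave sufficient conditions for this. We compute the double polar of every compact Lie group action on a compact symplectic manifold: its leaves are the orbits of the normal subgroup generated by the elements with circle valued Hamiltonians. Hence a connected group is von Neumann if and only if it is weakly Hamiltonian, if and only if its Hamiltonian holonomy is closed. We also characterize the actions that induce Howe pairs. These results hold as well for a class of noncompact actions. For an arbitrary proper symplectic action we compute the double polar on an open dense set, and we show that holonomy does not determine it at the remaining points. Finally, we show that the coisotropy criterion of [O02] for compact groups is false as stated, and we replace it by a necessary and sufficient condition.

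# Contents

1. Introduction
2. Technical preliminaries and notation
3. Local holonomy and the double polar
4. Dual pairs induced by actions of compact type
5. Examples and counterexamples
6. Appendices

# 1 Introduction

Let $G$ be a Lie group acting properly and canonically on a connected symplectic manifold $(M,\omega)$. The Hamiltonian vector fields of the invariant functions span an integrable singular distribution $A'$, the ***polar*** of the action. Those of the first integrals of $A'$ span the ***double polar*** $A''$. Following Ortega [O02], the action is ***von Neumann*** when the leaves of $A''$ are the $G$–orbits. In that case

$$M/G\longleftarrow M\longrightarrow M/A'$$

is a singular dual pair, whose right leg is the optimal momentum map.

The main theorems of [O02] offer three sufficient conditions. The first is that the action be weakly Hamiltonian (Theorem 7.2). The second is that $G$ be compact and connected and that certain tori have coisotropic orbits (Theorem 7.6). The third combines coisotropy of the $G$–orbits with an exactness hypothesis and two algebraic ones (Theorem 7.9). An example of Montaldi and Tokieda [O02, Example 7.8] shows that some condition is needed even for circle actions on tori. For compact connected groups with a momentum map, Karshon and Lerman [KL97] had shown that the invariant functions equal their double centralizer. We know of no necessary and sufficient condition in the literature.

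The relevant invariant is the ***Hamiltonian holonomy*** $\mathcal H\subset\mathfrak g^*$ of Condevaux, Dazord, and Molino [CDM88], the period group of the closed forms $\mathbf i_{\xi_M}\omega$. Let $N$ be the connected normal subgroup of $G$ with Lie algebra

$$\mathfrak n=\big(\operatorname{Lie}\overline{\mathcal H}\big)^\circ=\operatorname{span}\{\xi\in\mathfrak g\mid \mathbf i_{\xi_M}\omega\text{ has integer periods}\}.$$

Ortega and Ratiu [OR06] introduced $N$ in order to compare different reduction schemes. Our main result, Theorem 4.2, says that for compact $M$ and $G$

$$M/A''=M/N\qquad\text{and}\qquad \big(C^\infty(M)^G\big)^{cc}=C^\infty(M)^N,$$

where $c$ denotes the Poisson centralizer. For connected $G$ it follows that *the von Neumann property, the weakly Hamiltonian property, and the closedness of $\mathcal H$ are equivalent*, and that the diagram above is a Howe pair exactly when $N$ is dense in $G$. Nothing is assumed about the orbits or the isotropy groups. The theorem also covers compact groups with a proper cylinder valued momentum map, and Abelian groups with compact orbit space.

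For an arbitrary proper action, closed holonomy is still sufficient, and it is equivalent to the von Neumann property of all products with Hamiltonian $G$–spaces (Theorem 3.6). It is no longer necessary for $M$ alone. We therefore introduce a local version $\mathfrak n_m$ of $\mathfrak n$ and prove that $A''(m)=\mathfrak n_m\cdot m$ on an open dense set (Theorem 3.2). This gives an exact criterion for all locally free actions and all circle actions. At the remaining points we obtain only bounds for $A''$. Example 5.5 shows that neither global nor local holonomy can decide the question there.

These results also settle the coisotropic case for compact connected groups. Theorem 7.6 of [O02] turns out to be false as stated (Example 5.1). Theorem 3.8 supplies the missing condition, and it removes the two algebraic hypotheses from [O02, Theorem 7.9].

The proof of the main theorem uses the connectedness of the fibers of the momentum map on a covering of $M$. Convexity theorems on such coverings are due to Benoist [Be02] and Giacobbe [Gi05], and we claim no novelty for this auxiliary step when $M$ is compact. We prove the version that we need by the local–to–global method of [CDM88, HNP94], in the metric form used in [BOR06], starting from the local convexity theorem of Sjamaar and Knop [Sj98, Kn02].

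Section 2 fixes the notation. Section 3 treats arbitrary proper actions, and Section 4 contains the main theorem. The examples in Section 5 show, among other things, that neither of its two hypotheses can be dropped. Section 6 collects the proofs of the auxiliary results.

# 2 Technical preliminaries and notation

Throughout, $(M,\omega)$ is a connected symplectic manifold on which a Lie group $G$ acts properly and canonically. Manifolds are Hausdorff and second countable, and $\mathbf i_{X_f}\omega=\mathbf df$. We write $G_m$ and $\mathfrak g_m$ for the isotropy group and algebra of $m$, and $\mathfrak a\cdot m=\{\xi_M(m)\mid\xi\in\mathfrak a\}$ for $\mathfrak a\subset\mathfrak g$. The closed $\mathfrak g^*$–valued one form $\alpha$ is defined by

$$\alpha^\xi:=\langle\alpha,\xi\rangle=\mathbf i_{\xi_M}\omega .$$

At $m$ its kernel is $(\mathfrak g\cdot m)^\omega$ and its image is $\mathfrak g_m^\circ$. A ***local momentum map*** is a local primitive of $\alpha$.

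## 2.1 Polar distributions

The polar $A'$ is spanned by the fields $X_h$, with $h$ an invariant function on an invariant open set. It is integrable, and its leaves are the orbits of the pseudogroup $G_{\mathcal A'}$ generated by the flows of these fields [O02, Proposition 3.8]. The word *leaf* will refer to $A'$ unless we say otherwise. Since $\alpha(X_h)=0$ and $\mathbf d\alpha=0$, the form $\alpha$ vanishes on the leaves and is preserved by $G_{\mathcal A'}$.

A ***first integral*** is a smooth function defined on an open union of leaves and constant on each leaf. The double polar is

$$A''(m)=\{X_f(m)\mid f\text{ is a first integral defined at }m\}.$$

We use the following facts about proper actions [O02, Remark 3.14 and Propositions 5.2, 6.2(ii), 7.1]. Invariant functions separate orbits, and their differentials at $m$ are exactly the $G_m$–fixed covectors that annihilate $\mathfrak g\cdot m$. The globally defined first integrals form the centralizer $(C^\infty(M)^G)^c$. Moreover,

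$$A'(m)=\big((\mathfrak g\cdot m)^\omega\big)^{G_m},\qquad A''(m)\subset\mathfrak g\cdot m. \tag{2.1}$$

The three notions of [O02] that we study can thus be phrased as follows.

- The action is ***von Neumann*** if its orbits are connected and $A''(m)=\mathfrak g\cdot m$ for all $m$.
- It is ***weakly Hamiltonian*** if any two points of an orbit are joined by a finite composition of Hamiltonian flows of functions in $(C^\infty(M)^G)^c$.
- It induces a ***Howe pair*** if $(C^\infty(M)^G)^{cc}=C^\infty(M)^G$.

Weakly Hamiltonian proper actions are von Neumann [O02, Theorem 7.2].

The connected components $\Sigma$ of the orbit type sets, called ***strata***, form a locally finite partition of $M$ into submanifolds, with $T_m\Sigma=\mathfrak g\cdot m+(T_mM)^{G_m}$. The union $M_{\rm pr}$ of the open strata is dense, and all its orbits have the maximal dimension $d$ [DK00, Chapter 2]. For $m\in M_{\rm pr}$ the group $G_m$ acts trivially on $(T_mM/\mathfrak g\cdot m)^*\cong(\mathfrak g\cdot m)^\omega$. Hence

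$$A'=\ker\alpha\quad\text{on }M_{\rm pr}. \tag{2.2}$$

## 2.2 Hamiltonian holonomy

Let $\mathcal H\subset\mathfrak g^*$ be the group of periods of $\alpha$. It is countable, so it is closed if and only if it is discrete. The identity component $\mathfrak v$ of $\overline{\mathcal H}$ is a vector subspace, open in $\overline{\mathcal H}$, and $\mathcal H\cap\mathfrak v$ is dense in $\mathfrak v$. We put $\mathfrak n:=\mathfrak v^\circ\subset\mathfrak g$. Thus $\mathcal H$ is closed if and only if $\mathfrak n=\mathfrak g$.

The form $\alpha^{[\xi,\eta]}=\pm\mathbf d(\omega(\xi_M,\eta_M))$ is exact, so $\mathfrak n\supset[\mathfrak g,\mathfrak g]$. Let $N\subset G$ be the connected Lie subgroup with Lie algebra $\mathfrak n$. It need not be closed.

Let $p:\widehat M\to M$ be the connected covering associated to the kernel of the period homomorphism. Its deck group is $\mathcal H$, and $p^*\alpha$ has a primitive $\widehat{\mathbf J}:\widehat M\to\mathfrak g^*$ with $\widehat{\mathbf J}(h\cdot x)=\widehat{\mathbf J}(x)+h$. The induced map $\mathbf K:M\to\mathfrak g^*/\overline{\mathcal H}$ is the ***cylinder valued momentum map*** [CDM88].

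**Lemma 2.1** *The algebra $\mathfrak n$ is spanned by the $\xi$ for which $\alpha^\xi$ has integer periods. There are finitely many functions in $(C^\infty(M)^G)^c$ whose Hamiltonian vector fields span $\mathfrak n\cdot m$ at every $m\in M$. Their flows join any two points of an $N$–orbit.*

**Proof.** We have $\overline{\mathcal H}=\mathfrak v\oplus\Lambda$, with $\Lambda$ a discrete subgroup of a linear complement of $\mathfrak v$. Hence the $\xi$ that are integer valued on $\overline{\mathcal H}$ span $\mathfrak v^\circ$.

Choose a basis of $\mathfrak n$ made of such elements. For each of them, $\alpha^\xi=\mathbf d\theta_\xi$ with $\theta_\xi:M\to\mathbb R/\mathbb Z$. The Hamiltonian vector fields of $\cos2\pi\theta_\xi$ and $\sin2\pi\theta_\xi$ are multiples of $\xi_M$, and the two coefficients never vanish simultaneously. These functions therefore commute with the invariant functions, and their fields span the tangent spaces of the $N$–orbits. The last claim follows because these orbits are connected. ∎

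# 3 Local holonomy and the double polar

No compactness is assumed in this section.

## 3.1 The double polar of an arbitrary proper action

**Definition 3.1** *Let $\mathbf J$ be a local momentum map on a contractible open neighborhood of $m$. For an open subset $V\ni m$ of its domain, put*

$$R(V):=\{\mathbf J(y)-\mathbf J(x)\mid x,y\in V\text{ lie on the same leaf of }M\}.$$

*The **local holonomy** at $m$ is $\mathfrak v_m:=\bigcap_V\operatorname{span}R(V)$. We write $\mathfrak n_m:=\mathfrak v_m^\circ\subset\mathfrak g$.*

By finite dimensionality, $\mathfrak v_m=\operatorname{span}R(V)$ for all small $V$. In particular,

$$\mathfrak v_x\subset\mathfrak v_m\quad\text{for all }x\text{ near }m. \tag{3.1}$$

A path from $x$ to $y$ in a leaf, closed up inside the domain of $\mathbf J$, has period $\mathbf J(x)-\mathbf J(y)$. So $R(V)\subset\mathcal H$. For small $V$ the elements of $R(V)$ are small, and hence lie in $\mathfrak v$. Therefore

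$$\mathfrak v_m\subset\mathfrak v,\qquad[\mathfrak g,\mathfrak g]\subset\mathfrak n\subset\mathfrak n_m. \tag{3.2}$$

**Theorem 3.2** *Let $G$ act properly and canonically on $(M,\omega)$, and let $m\in M$.*

**(i)** *$\mathfrak n_m\cdot m\subset A''(m)\subset\mathfrak g\cdot m$.*

**(ii)** *If $\mathfrak v_x=\mathfrak v_m$ for all $x$ near $m$, then $A''(m)=\mathfrak n_m\cdot m$. The points with this property form an open dense set.*

**(iii)** *If $G\cdot m$ has the maximal dimension $d$, then $A''(m)=\mathfrak g\cdot m$ if and only if $\mathfrak v_m=\{0\}$.*

We need two lemmas. The first is proved in Appendix 6.1.

**Lemma 3.3** *Let $F:O\to\mathbb R^l$ be smooth, with $O\subset\mathbb R^d$ open and nonempty. There is a nonempty open ball $O'\subset O$ with the following property. If $a,b\in O'$ and $\partial^\beta F(a)=\partial^\beta F(b)$ for all $|\beta|\ge1$, then $F(b)-F(a)=DF(c)(b-a)$ for every $c\in O'$.*

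**Lemma 3.4** *Let $f$ be a first integral with domain $U$. For $z$ in a dense subset of $U$ we have $\mathfrak g_z\subset\mathfrak n_z$ and $X_f(z)\in\mathfrak n_z\cdot z$.*

**Proof.** On $M_{\rm pr}$ the form $\alpha$ has constant rank $d$. So inside any nonempty open subset of $U$ we can find an open set $V\subset M_{\rm pr}$, a local momentum map $\mathbf J$ on $V$, and a splitting $\mathfrak g^*=\mathbb R^d\times\mathbb R^k$ such that the first component of $\mathbf J=(\mathbf J_1,\mathbf J_2)$ is a submersion with connected fibers onto an open set $O$. By (2.1), $\ker T\mathbf J_1=\ker\alpha\subset\ker\mathbf df$. Hence

$$(\mathbf J_2,f)=F\circ\mathbf J_1$$

for a smooth map $F:O\to\mathbb R^{k+1}$. Take $O'$ as in Lemma 3.3 and put $V'=\mathbf J_1^{-1}(O')$.

Let $v=(v_1,v_2)=\mathbf J(y)-\mathbf J(x)$, where $x,y\in V'$ and $y=\mathcal F(x)$ with $\mathcal F\in G_{\mathcal A'}$. Since $\mathcal F$ preserves $\alpha$ and $f$, we have $\mathbf J\circ\mathcal F=\mathbf J+v$ and $f\circ\mathcal F=f$ near $x$. Consequently

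$$F(\,\cdot+v_1)=F+(v_2,0)\quad\text{near }\mathbf J_1(x).$$

All derivatives of $F$ of positive order therefore agree at $\mathbf J_1(x)$ and $\mathbf J_1(y)$. Lemma 3.3 gives $DF(c)v_1=(v_2,0)$ for all $c\in O'$.

Thus, for any $z\in V'$, a vector $u\in T_zM$ with $T\mathbf J_1(u)=v_1$ satisfies $\alpha(u)=v$ and $\mathbf df(u)=0$. This shows that $\mathfrak v_z\subset\alpha(\ker\mathbf df(z))$. In particular $\mathfrak v_z\subset\mathfrak g_z^\circ$, which is the first claim. As $\ker\alpha\subset\ker\mathbf df$, it also follows that $\mathbf df(z)$ vanishes on $\alpha_z^{-1}(\mathfrak v_z)=(\mathfrak n_z\cdot z)^\omega$. This is the second claim. ∎

**Proof of Theorem 3.2.** **(i)** Let $\xi\in\mathfrak n_m$, and choose $V$ with $\operatorname{span}R(V)=\mathfrak v_m$. The function $\mathbf J^\xi$ is constant on the intersection of $V$ with each leaf. It therefore extends to a function $f$, constant on leaves, on the open set $G_{\mathcal A'}\cdot V$. Locally $f=\mathbf J^\xi\circ\mathcal F^{-1}$ with $\mathcal F\in G_{\mathcal A'}$, so $f$ is smooth. It is a first integral with $X_f(m)=\xi_M(m)$. The second inclusion is (2.1).

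**(ii)** The condition is open. By (3.1) it holds at any point that minimizes $\dim\mathfrak v_x$ in a given open set, so it holds on a dense set.

Suppose that it holds at $m$, and let $f$ be a first integral defined at $m$. By Lemma 3.4 there are points $z_n\to m$ with $X_f(z_n)\in\mathfrak n_m\cdot z_n$. Let $\tau$ be the equivariant retraction of a tube around $G\cdot m$ onto $G\cdot m$. Then $T\tau(X_f(z_n))\in\mathfrak n_m\cdot\tau(z_n)$. By (3.2), $\mathfrak n_m$ is an ideal, so the spaces $\mathfrak n_m\cdot z$ form a vector bundle over the component of $m$ in $G\cdot m$. Passing to the limit, $T\tau(X_f(m))\in\mathfrak n_m\cdot m$. Since $X_f(m)\in\mathfrak g\cdot m$, the left side equals $X_f(m)$.

**(iii)** One implication follows from (i). For the other, take first integrals $f_1,\dots,f_d$ whose Hamiltonian vector fields span $\mathfrak g\cdot m$. Near $m$ the orbits have dimension $d$, so $F=(f_1,\dots,f_d)$ is a submersion there with $\ker TF=\ker\alpha$. Choose a small $V\ni m$ on which $F$ has connected fibers. Then $\mathbf J$ is constant on these fibers. Two points of $V$ on the same leaf have the same value of $F$, so $R(V)=\{0\}$. ∎

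**Corollary 3.5** *Suppose that the orbits are connected and that each has dimension $0$ or $d$. This holds for all circle actions and all locally free actions of connected groups. Then the action is von Neumann if and only if $\mathfrak v_m=\{0\}$ at every point that is not fixed.*

For a locally free action, the condition says that the foliation $A'$ is regular in the sense of Palais [P57].

## 3.2 Closed holonomy and von Neumann pairs

**Theorem 3.6** *Let $G$ be connected and act properly and canonically on $(M,\omega)$.*

**(i)** *If $\mathcal H$ is closed, the action is weakly Hamiltonian and von Neumann.*

**(ii)** *$\mathcal H$ is closed if and only if the diagonal action on $M\times P$ is von Neumann for every connected symplectic $G$–manifold $P$ with a momentum map. It suffices to test $P=T^*G$.*

**Proof.** **(i)** Here $N=G$, so Lemma 2.1 applies.

**(ii)** The action on $M\times P$ is proper and has holonomy $\mathcal H$, so one implication follows from (i). For the other, trivialize $T^*G=G\times\mathfrak g^*$ so that the momentum map of left translation is $(g,\nu)\mapsto\nu$. The action on $M\times T^*G$ is free, and its polar is $\ker(\alpha+\mathbf d\nu)$. If $\sigma$ is a loop at $m$ with period $h$, the path

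$$t\mapsto\Big(\sigma(t),\,e,\,-\int_0^t\alpha(\dot\sigma)\Big)$$

lies in a leaf and joins $(m,e,0)$ to $(m,e,-h)$. If $\mathcal H$ is not closed, $h\neq0$ can be arbitrarily small, so $\mathfrak v_{(m,e,0)}\ne\{0\}$. By Theorem 3.2(iii), the action on $M\times T^*G$ is not von Neumann. ∎

**Corollary 3.7** *If $\omega$ has integer periods, every canonical action of a compact connected group on $M$ is von Neumann.*

**Proof.** If $\exp\xi=e$, the period of $\alpha^\xi$ on a loop is, up to sign, the integral of $\omega$ over the torus swept out by the loop, as in [McD88]. Hence $\xi\in\mathfrak n$. Such elements span $\mathfrak g$. ∎

When the orbits are coisotropic, only part of the holonomy matters. Let $\mathcal H_0\subset\mathcal H$ be the group of periods of $\alpha$ on the loops $t\mapsto g(t)\cdot m$, with $g(t)$ a loop in $G$ based at $e$. It does not depend on $m$.

**Theorem 3.8** *Let $G$ be connected and act properly and canonically with coisotropic orbits. If $\mathcal H_0$ is closed, the action is weakly Hamiltonian and von Neumann. If $G$ is compact, these three properties are equivalent.*

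**Proof.** Suppose that $\mathcal H_0$ is closed, and let $\mathcal T$ be a tube around $G\cdot m$. As $G_m$ is compact, the image of $\pi_1(G)$ has finite index in $\pi_1(\mathcal T)=\pi_1(G/G_m)$. So the holonomy of $\mathcal T$ is discrete. Lemma 2.1 gives functions $u_i$ on $\mathcal T$ whose Hamiltonian vector fields span the tangent spaces of the orbits.

Let $\chi$ be an invariant function supported in $\mathcal T$ and equal to $1$ near $G\cdot m$. By coisotropy, $X_\chi(z)\in(\mathfrak g\cdot z)^\omega\subset\mathfrak g\cdot z$. Hence the fields $X_{\chi u_i}$ are tangent to the orbits, and $\chi u_i\in(C^\infty(M)^G)^c$. Their flows join any two points of $G\cdot m$, so the action is weakly Hamiltonian. This cutoff argument is the one used in [O02, Theorem 7.9].

Now let $G$ be compact, with $\mathcal H_0$ not closed. Let $\mathfrak z$ be the center of $\mathfrak g$ and $\Lambda=\{\lambda\in\mathfrak z\mid\exp\lambda=e\}$. For $\zeta\in\mathfrak z$ the flow of $\zeta_M$ preserves $\alpha$, so $\kappa(\zeta):=\alpha(\zeta_M)\in\mathfrak g^*$ is constant on $M$. Since $\Lambda$ has finite index in $\pi_1(G)$, the group $\kappa(\Lambda)$ has finite index in $\mathcal H_0$ and is not discrete.

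Choose $\lambda_n\in\Lambda$ with $0\ne\kappa(\lambda_n)\to0$, and then $\eta_n\to0$ in $\mathfrak z$ with $\kappa(\eta_n)=\kappa(\lambda_n)$. Let $m\in M_{\rm pr}$. By (2.2), the curve $\exp(t(\eta_n-\lambda_n))\cdot m$ lies in a leaf. It joins $m$ to $m_n=\exp(\eta_n)\cdot m$. We have $m_n\to m$ and $\mathbf J(m_n)-\mathbf J(m)=\kappa(\eta_n)\neq0$ for large $n$. So $\mathfrak v_m\ne\{0\}$, and by Theorem 3.2(iii) the action is not von Neumann. ∎

**Remark 3.9** The form $\gamma_m$ of [O02, Theorem 7.9] is minus the pull–back of $\alpha$ by $g\mapsto g\cdot m$. Its exactness means that $\mathcal H_0=\{0\}$. So that theorem holds without its hypotheses on the algebras $\mathfrak k_m$. The hypothesis of [O02, Theorem 7.6] implies that the $G$–orbits are coisotropic, since they contain coisotropic torus orbits. Its conclusion is therefore true exactly when $\mathcal H_0$ is closed. ◆

# 4 Dual pairs induced by actions of compact type

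**Definition 4.1** *A proper canonical action is of **compact type** when*

**(a)** *$\mathfrak g$ has an $\operatorname{Ad}(G)$–invariant inner product, and*

**(b)** *for every compact set $C\subset\mathfrak g^*/\overline{\mathcal H}$, the image of $\mathbf K^{-1}(C)$ in $M/G$ is relatively compact.*

This is the case if $G$ and $M$ are compact, if $G$ is compact and $\mathbf K$ is proper, or if $G$ is Abelian and $M/G$ is compact.

**Theorem 4.2 (Double polar theorem)** *Consider an action of compact type of a Lie group $G$ on a connected symplectic manifold $(M,\omega)$.*

**(i)** *For every $m\in M$ we have $\mathfrak n_m=\mathfrak n$ and $A''(m)=\mathfrak n\cdot m$. Thus $A''$ is integrable, and its leaves are the $N$–orbits.*

**(ii)** *$(C^\infty(M)^G)^{cc}=C^\infty(M)^N$.*

**(iii)** *The following are equivalent: the action is von Neumann; it is weakly Hamiltonian; its orbits are connected and $\mathcal H$ is closed.*

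**(iv)** *If $G$ is connected, the action induces a Howe pair if and only if $N$ is dense in $G$.*

The point of the proof is that every small period of $\alpha$ is realized by a return of a generic leaf. This follows from the next two statements. The first is proved in Appendix 6.3.

**Proposition 4.3** *For an action of compact type, the fibers of $\widehat{\mathbf J}$ are connected. Moreover, if $x\in\widehat M$ and $h_n\to0$ in $\mathcal H$, there are points $x_n\to x$ with $\widehat{\mathbf J}(x_n)=\widehat{\mathbf J}(x)+h_n$.*

**Lemma 4.4** *Suppose that $\widehat{\mathbf J}$ has connected fibers, and put $\widehat M_{\rm pr}=p^{-1}(M_{\rm pr})$. For $x$ in a dense subset of $\widehat M_{\rm pr}$, the set $\widehat{\mathbf J}^{-1}(\widehat{\mathbf J}(x))\cap\widehat M_{\rm pr}$ projects into a single leaf.*

**Proof.** Let $V\subset\widehat M_{\rm pr}$ be open and nonempty. Choose a linear map $\lambda:\mathfrak g^*\to\mathbb R^d$ such that $\lambda\circ\widehat{\mathbf J}$ is a submersion at some point of $V$. There are countably many strata. By Sard's theorem there is an $x\in V$ such that $\lambda(\widehat{\mathbf J}(x))$ is a regular value of the restriction of $\lambda\circ\widehat{\mathbf J}$ to $p^{-1}(\Sigma)$ for every stratum $\Sigma$. Let $F$ be the fiber of $\widehat{\mathbf J}$ through $x$.

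Let $m\in p(F)$ lie in the stratum $\Sigma$. The restriction of $\alpha$ to $T_m\Sigma$ has rank $d$, which is the maximal rank of $\alpha$. Hence $\widehat{\mathbf J}$ has constant rank near $F$, and $F$ is a submanifold with tangent bundle $\ker p^*\alpha$. Moreover,

$$T_m\Sigma+(\mathfrak g\cdot m)^\omega=T_mM, \tag{4.1}$$

so $F$ is transverse to $p^{-1}(\Sigma)$.

We claim that $\Sigma$ has even codimension. Put $W=(T_m\Sigma)^\omega$. By (4.1), $W\cap\mathfrak g\cdot m=\{0\}$. Write $T_mM=T_0\oplus T_1$, where $T_0=(T_mM)^{G_m}$ and $T_1=T_0^\omega$ is the sum of the nontrivial isotypic components. Then $W\subset T_1$. As $\mathfrak g\cdot m$ is $G_m$–invariant,

$$T_1\cap T_m\Sigma=T_1\cap(\mathfrak g\cdot m+T_0)\subset\mathfrak g\cdot m .$$

It follows that $W\cap W^\omega=W\cap T_m\Sigma=\{0\}$. So $W$ is symplectic, which proves the claim.

Thus $F\setminus\widehat M_{\rm pr}$ is a closed, locally finite union of submanifolds of codimension at least two in the connected manifold $F$. Its complement is connected, and by (2.2) it projects into one leaf. ∎

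**Proof of Theorem 4.2.** **(i)** Let $x$ be as in Lemma 4.4, and put $m=p(x)$. Suppose that $\mathfrak v_m\neq\mathfrak v$. By (3.2) and the density of $\mathcal H\cap\mathfrak v$ in $\mathfrak v$, there is a sequence $h_n\to0$ in $\mathcal H\setminus\mathfrak v_m$. Take $x_n\to x$ as in Proposition 4.3.

For large $n$, the point $(-h_n)\cdot x_n$ belongs to $\widehat M_{\rm pr}$ and to the fiber of $\widehat{\mathbf J}$ through $x$. Hence $p(x_n)$ is on the leaf of $m$. Near $x$, the map $\widehat{\mathbf J}$ descends to a local momentum map $\mathbf J$, and $\mathbf J(p(x_n))-\mathbf J(m)=h_n$. So $h_n\in\mathfrak v_m$ for large $n$, a contradiction.

We have shown that $\mathfrak v_m=\mathfrak v$ on a dense set. By (3.1) and (3.2), this holds everywhere. Theorem 3.2(ii) now applies at every point.

**(ii)** By Lemma 2.1, a function that commutes with $(C^\infty(M)^G)^c$ is $N$–invariant. Conversely, by (i), the Hamiltonian vector field of any $f\in(C^\infty(M)^G)^c$ is tangent to the $N$–orbits. So $f$ commutes with $C^\infty(M)^N$.

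**(iii)** A von Neumann action has connected orbits. By (i) and Theorem 3.2(iii), applied at a point of $M_{\rm pr}$, it has $\mathfrak v=\{0\}$, so $\mathcal H$ is closed. If the orbits are connected and $\mathcal H$ is closed, they are the $N$–orbits, and Lemma 2.1 shows that the action is weakly Hamiltonian. Weakly Hamiltonian actions are von Neumann.

**(iv)** By (ii), the Howe condition reads $C^\infty(M)^{\overline N}=C^\infty(M)^G$. It holds if $\overline N=G$. Conversely, it implies that $\overline N$ and $G$ have the same orbits, because both act properly. Then $\mathfrak g=\operatorname{Lie}\overline N+\mathfrak g_z$ for all $z$. Lemma 3.4 with $f=0$, together with (i), provides a point with $\mathfrak g_z\subset\mathfrak n$. Hence $\overline N=G$. ∎

**Remark 4.5** The theorem also decides the question for some nonproper actions. Let $M$ and $G$ be compact, and let $A\subset G$ be any dense subgroup. Then $A$ and $G$ have the same invariant open sets and the same invariant functions, and hence the same double polar. So $A$ is von Neumann in the sense of [O02, Definition 3.9] exactly when its orbits are those of $N$. By Lemma 2.1, the subgroup attached to the action of $\overline N$ is again $N$. Therefore $N$ itself is always von Neumann, whether or not it is closed. ◆

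# 5 Examples and counterexamples

Angle variables take values in $\mathbb R/\mathbb Z$.

**Example 5.1 Coisotropic tori do not imply the von Neumann property.** We use the manifold of the Montaldi–Tokieda example, $M=\mathbb T^4$ with $\omega=\mathbf d\theta_1\wedge\mathbf d\theta_2+\sqrt2\,\mathbf d\varphi_1\wedge\mathbf d\varphi_2$, but with a larger group. Let $G=\mathbb T^3$ act freely by

$$(a,b,c)\cdot(\theta_1,\theta_2,\varphi_1,\varphi_2)=(\theta_1+a,\ \theta_2+c,\ \varphi_1+b,\ \varphi_2+c).$$

The orbits are hypersurfaces, and hence coisotropic. The algebra $\mathfrak g$ has a basis whose elements generate dense one parameter subgroups. So the hypotheses of [O02, Theorem 7.6] hold. However,

$$\alpha^{(a,b,c)}=a\,\mathbf d\theta_2+\sqrt2\,b\,\mathbf d\varphi_2-c\,(\mathbf d\theta_1+\sqrt2\,\mathbf d\varphi_1),$$

so $\mathfrak n=\{c=0\}$ and the action is not von Neumann.

This can be checked directly. The polar is spanned by $\sqrt2\,\partial_{\theta_1}-\partial_{\varphi_1}$, so first integrals depend only on $(\theta_2,\varphi_2)$, and $A''$ has rank two. The gap is in the proof of [O02, Lemma 7.7]: the pull–back of $\alpha^\xi$ to an orbit of $\exp\mathbb R\xi$ vanishes, but its pull–back to the closure of that orbit need not. ◆

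**Example 5.2 A compact connected group whose Howe pair is not a dual pair.** On $\mathbb T^6$, with coordinates $(\theta_1,\theta_2,x_1,\dots,x_4)$, put $\beta=\mathbf dx_2+\sqrt3\,\mathbf dx_3$ and

$$\omega=\mathbf d\theta_1\wedge(\mathbf dx_1-\sqrt2\,\beta)+\mathbf d\theta_2\wedge\beta+\mathbf dx_3\wedge\mathbf dx_4 .$$

Let $\mathbb T^2$ translate $(\theta_1,\theta_2)$. Then $\alpha^{(a,b)}=a\,\mathbf dx_1+(b-\sqrt2a)\beta$, so $\mathfrak n=\mathbb R(1,\sqrt2)$. The subgroup $N$ is dense and proper. By Theorem 4.2, the action induces a Howe pair but is not von Neumann. ◆

**Example 5.3 A von Neumann circle action that is not weakly Hamiltonian.** For $n\ge1$ put $x_n=2^{-n}$, $\delta_n=x_n/10$, and $x_n'=x_n+\delta_n$. Consider the open subset

$$\Omega=\big(\mathbb R\times(0,1)\big)\cup\bigcup_n\Big(\big((x_n-\delta_n,x_n)\cup(x_n',x_n'+\delta_n)\big)\times(0,3)\Big)$$

of the $(x,y)$–plane. For each $n$, attach the rectangle $(-\delta_n,\delta_n)\times(2,3)$ by identifying $(u,y)$ with $(x_n+u,y)$ if $u<0$ and with $(x_n'+u,y)$ if $u>0$. The result is a connected Hausdorff surface $Y$, made of $\Omega$ and the segments $\ell_n=\{u=0\}$. The forms $\mathbf dx$ and $\mathbf dy$ extend to $Y$. Let $S^1$ translate $\theta$ on

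$$M=Y\times S^1\times\mathbb R,\qquad\omega=\mathbf d\theta\wedge\mathbf dx+\mathbf dy\wedge\mathbf dz .$$

The leaves are the products of $S^1\times\mathbb R$ with the vertical segments of $\Omega$ and with the $\ell_n$. Each leaf meets $\Omega$, and each rectangle, in at most one vertical segment. So $\mathfrak v_m=\{0\}$ everywhere, and the action is von Neumann.

Over $\Omega$, a global first integral has the form $\phi(x)$. Continuity across $\ell_n$ gives $\phi(x_n)=\phi(x_n')$, so $\phi'(0)=0$ by Rolle's theorem. Its Hamiltonian flow fixes the points with $x=0$, and the action is not weakly Hamiltonian. Also $\delta_n\in\mathcal H$, so $\mathcal H$ is not closed. Thus condition (b) cannot be dropped from Theorem 4.2, and the converse of [O02, Theorem 7.2] fails in general. ◆

**Example 5.4 A transitive action with nonclosed holonomy.** Let $G=\operatorname{Aff}(\mathbb C)\times S^1\times\mathbb R$, with coordinates $(a,b,\theta,x)$, where $(a,b)$ is the map $z\mapsto az+b$. The form

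$$\omega=-\mathbf d\operatorname{Re}(a^{-1}\mathbf db)+(\mathbf d\theta+\mathbf d\arg a)\wedge\mathbf dx$$

is symplectic and left invariant. For the left action on $M=G$ we have $A'=0$ and $A''=TM$. So the action is von Neumann, and (b) holds trivially.

Since $a^{-1}\mathbf db$ is left invariant, $\alpha^\xi$ is exact for $\xi$ tangent to the first two factors. For $\xi=\partial_x$, its period group is $\mathbb Z+2\pi\mathbb Z$. Hence $\mathcal H$ is dense in a line, and condition (a) cannot be dropped either. ◆

One might hope that Theorem 3.2(ii) holds at every point, or at least that the local holonomy always decides the von Neumann property. The last example shows that both statements are false.

**Example 5.5 Holonomy does not determine the double polar at singular orbits.** Let $\mathbb T^2$ act in the standard way on $P=T^*S^1\times\mathbb C$, with momentum map $(x,y)$ onto the half plane $\{y\ge0\}$. Over $\{y>0\}$ we use action–angle coordinates $(\theta_1,\theta_2,x,y)$. Let $M_*=P\times(0,1)\times\mathbb R$, where the last two factors carry the form $\mathbf ds\wedge\mathbf dt$. Given a sequence $a=(a_n)$ tending to $0$, put

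$$D_n=\{(x,y)\mid |2^ny-1|<1/100\},\qquad v_n=2^{-n}(a_n,1)/10 .$$

The strips $D_n$ and $D_n+v_n$ have pairwise disjoint closures.

For each $n$, attach the handle $\mathbb T^2\times D_n\times(0,3)\times\mathbb R$. Its part $\{s<1\}$ is identified with the part of $M_*$ over $D_n$. Its part $\{s>2\}$ is identified with the part over $D_n+v_n$, by adding $v_n$ to $(x,y)$ and $-2$ to $s$. The gluing maps are equivariant and symplectic, and they have closed graphs. We obtain a symplectic $\mathbb T^2$–manifold $M_a$.

The leaves of $M_a$ are the fibers of $(x,y)$ in $M_*$, except that for $q\in D_n$ the handle joins the fibers over $q$ and $q+v_n$ into one leaf. If all $a_n>0$, then $\mathfrak v_m=\mathfrak g^*$ where $y=0$, and $\mathfrak v_m=\{0\}$ elsewhere. We claim that

$$M_a\text{ is von Neumann}\iff a_n=O(2^{-kn})\text{ for every }k. \tag{5.1}$$

Only the points $m$ over a boundary point $q=(x_0,0)$ are in question. By Whitney's theorem on even functions [Wh43], a first integral near $m$ has the form $\phi(x,y)$, with $\phi$ smooth up to the boundary. Its Hamiltonian vector field at $m$ is $\partial_x\phi(q)\,\partial_{\theta_1}$. Near $q$ we have $\phi(\cdot+v_n)=\phi$ on $D_n$, and the same holds for every derivative $\partial^\beta\phi$.

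By Rolle's theorem, $(a_n\partial_x+\partial_y)\partial^\beta\phi$ vanishes at a point $q_{n,\beta}$ at distance $O(2^{-n})$ from $q$. Letting $n\to\infty$ shows that $\partial_y\phi$ vanishes to infinite order at $q$. Taking $\beta=0$ then gives $a_n\partial_x\phi(q_{n,0})=O(2^{-kn})$ for all $k$. So $\partial_x\phi(q)\neq0$ forces the decay in (5.1).

Conversely, let $\chi$ be a smooth function supported in $(0.8,1.3)$ and equal to $1$ on $[0.9,1.2]$. Put

$$\phi_a(x,y)=x-\sum_na_n(y-2^{-n})\chi(2^ny).$$

This defines a function on $M_a$ that is constant on leaves, with $\partial_x\phi_a=1$. The terms have disjoint supports, and the $j$th derivative of the $n$th term is $O(|a_n|2^{(j-1)n})$. So $\phi_a$ is smooth under the decay condition, which proves (5.1).

Now fix $k\ge1$ and compare $a_n=2^{-n^2}$ with $a_n=2^{-kn}$. In both cases $\phi_a$ is of class $C^k$. The shear $(x,y)\mapsto(\phi_a(x,y),y)$ therefore induces an equivariant $C^k$ diffeomorphism from $M_a$ to the manifold built from the zero sequence, and it maps leaves onto leaves. The two actions are thus $C^k$–equivalent together with their polar foliations. They have the same $\overline{\mathcal H}=\mathfrak g^*$ and the same $\mathfrak v_m$ at corresponding points. The first is von Neumann and the second is not. ◆

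# 6 Appendices

## 6.1 Proof of Lemma 3.3

Let $\mathcal U$ be the set of all partial derivatives of positive order of the components of $F$. Put $W_c=\bigcap_{u\in\mathcal U}\ker\mathbf du(c)$. Choose a point $c_0$ where the codimension $r$ of $W_c$ is maximal, and $u_1,\dots,u_r\in\mathcal U$ with independent differentials at $c_0$. Near $c_0$, the spaces $W_c=\bigcap_i\ker\mathbf du_i(c)$ form a smooth bundle.

Let $w$ be a section of this bundle, and let $u\in\mathcal U$. Differentiating $\mathbf du(w)=0$, and using $\partial_ju\in\mathcal U$, we get $\mathbf du(\partial_jw)=0$. So $\partial_jw$ is again a section. Hence $W_c$ is a fixed subspace $W$ on a ball $O'$ around $c_0$.

On $O'$, the map $(u_1,\dots,u_r)$ factors through a local diffeomorphism of an open subset of $\mathbb R^d/W$. We shrink $O'$ so that this local diffeomorphism is injective. If $a,b$ are as in the statement, then $w=b-a\in W$. The partial derivatives of $c\mapsto DF(c)w$ are $D(\partial_jF)(c)w=0$, so this map is constant on $O'$. Integration from $a$ to $b$ shows that its value is $F(b)-F(a)$. ∎

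## 6.2 A local–to–global principle

Let $\psi:X\to E$ be a continuous map into a Euclidean space. We call an open set $U\subset X$ ***good*** if $\psi(U)$ is convex and $\psi:U\to\psi(U)$ is open and has connected fibers. The principles in [HNP94, BOR06] assume that $\psi$ is proper or closed, which we cannot do when the holonomy is not closed. A group of symmetries takes the place of that hypothesis.

**Proposition 6.1** *Let $X$ be a connected Riemannian manifold and $\psi:X\to E$ a continuous map such that $X$ is covered by good sets. Let $\Gamma$ be a group of isometries of $X$ with the following properties.*

- *For each $\gamma\in\Gamma$ there is an affine isometry $\rho_\gamma$ of $E$ with $\psi\circ\gamma=\rho_\gamma\circ\psi$.*
- *For each bounded $C\subset E$ there is a compact $Q\subset X$ with $\psi^{-1}(C)\subset\Gamma\cdot Q$.*

*Then $X$ is good.*

**Proof.** Let $\mathcal R$ be the set of connected components of fibers of $\psi$. We write $[x]$ for the component of $x$, and we regard $\psi$ also as a map on $\mathcal R$. Each good set $U$ defines a section $s_U:\psi(U)\to\mathcal R$ by $s_U(\psi(x))=[x]$, for $x\in U$.

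*Step 1: uniform charts.* Let $C\subset E$ be bounded. We claim that there are $\delta,\epsilon>0$ such that each $x\in\psi^{-1}(C)$ has a good neighborhood $U_x$ for which $\overline B(x,2\delta)$ is a compact subset of $U_x$ and

$$D_x:=\psi(U_x)\cap\overline B(\psi(x),\epsilon)\subset\psi(B(x,\delta)). \tag{6.1}$$

By symmetry it suffices to treat $x\in Q$. Cover $Q$ by finitely many compact sets $Q_i$, each contained in a good set $U_i$. Choose $\delta$ so that the closed $2\delta$–neighborhood of each $Q_i$ is a compact subset of $U_i$. Suppose that (6.1), with $U_x=U_i$, failed somewhere on $Q_i$ for every $\epsilon$. Then there would be $x_n\to x$ in $Q_i$ and $c_n\to\psi(x)$ in $\psi(U_i)$ with $c_n\notin\psi(B(x_n,\delta))$. This is impossible, because $\psi(B(x,\delta/2))$ is a neighborhood of $\psi(x)$ in $\psi(U_i)$. The claim follows.

The set $D_x$ is convex. It is compact, since it equals $\psi(\overline B(x,\delta))\cap\overline B(\psi(x),\epsilon)$. Let $x,y$ be points of one fiber over $C$ at distance less than $\delta$. Then $B(x,\delta)$ and $B(y,\delta)$ lie in $U_x\cap U_y$. By (6.1), $D_x=D_y$, and $s_{U_x}=s_{U_y}$ on this set. By connectedness, the pair $(D_x,s_{U_x}|_{D_x})$ depends only on $r=[x]$. We denote it by $(D_r,s_r)$.

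*Step 2: comparison of sections.* For good sets $U$ and $U'$, let $Z$ be the set of $c\in\psi(U)\cap\psi(U')$ with $s_U(c)=s_{U'}(c)$. We claim that $Z$ is open in $\psi(U)$ and closed in $\psi(U)\cap\psi(U')$. In each case we apply Step 1 to a bounded set containing the points involved.

Let $c\in Z$, $r=s_U(c)$, and $x\in U\cap r$. The set $\psi(U\cap U_x)$ is a neighborhood of $c$ in both $\psi(U)$ and $\psi(U_x)$, and $s_U=s_{U_x}$ on it. So $(\psi(U),s_U)$ has the same germ at $c$ as $(D_r,s_r)$. The same is true for $U'$, which proves openness.

Let $c_n\in Z$ converge to $c\in\psi(U)\cap\psi(U')$, and put $r_n=s_U(c_n)=s_{U'}(c_n)$. Choose $z\in U$ over $c$. Since $U$ is good, there are $z_n\to z$ in $U$ with $\psi(z_n)=c_n$. For large $n$ we have $z\in U_{z_n}$ and $c\in D_{z_n}$, so $s_U(c)=[z]=s_{r_n}(c)$. Likewise $s_{U'}(c)=s_{r_n}(c)$ for large $n$. Hence $c\in Z$.

*Step 3: a length metric.* A chain is a finite sequence $r_0,\dots,r_k$ in $\mathcal R$ in which consecutive terms meet a common good set. Its length is $\sum|\psi(r_{i+1})-\psi(r_i)|$. Let $\varrho(r,r')$ be the infimum of the lengths of the chains from $r$ to $r'$. It is finite because $X$ is connected. The map $\psi$ does not increase $\varrho$, and each $s_U$ is isometric.

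Let $r=[x]$ lie over $C$, with $\epsilon$ as in Step 1. We claim that

$$\{r'\mid\varrho(r,r')<\epsilon\}=s_r\big(D_r\cap B(\psi(r),\epsilon)\big). \tag{6.2}$$

The inclusion $\supset$ is clear. For the other, take a chain of length less than $\epsilon$ starting at $r$. Suppose that $r_i\in s_r(D_r)$ and that $r_i,r_{i+1}$ meet the good set $U$. The segment $I=[\psi(r_i),\psi(r_{i+1})]$ lies in $\psi(U)\cap B(\psi(r),\epsilon)$. Apply Step 2 to $U$ and $U_x$. The set $Z\cap I$ is nonempty, open in $I$, and closed in the compact set $I\cap D_r$. So $I\subset Z$ and $r_{i+1}\in s_r(D_r)$. Induction gives (6.2).

By (6.2), $\varrho$ is a metric, $\mathcal R$ is locally compact, and $\psi$ is locally an isometric embedding. Each chain defines a path of the same length, so $\varrho$ is a length metric. A Cauchy sequence lies over a bounded set, and hence eventually lies in one compact set $s_r(D_r)$. So $\mathcal R$ is complete.

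By the Hopf–Rinow theorem [BH99, Proposition I.3.7], any two points of a complete, locally compact length space are joined by a shortest path. The image under $\psi$ of such a path is locally straight, so it is a segment of the same length. Hence $\psi:\mathcal R\to E$ is an isometry onto a convex set. In particular, the fibers of $\psi:X\to E$ are connected. By (6.2), $\psi(U_x)$ is a neighborhood of $\psi(x)$ in $\psi(X)$. So $\psi:X\to\psi(X)$ is open. ∎

## 6.3 Proof of Proposition 4.3

We use the following theorem of Knop [Kn02, Theorems 2.2 and 5.1], which builds on [Sj98].

**Theorem 6.2** *Let a compact connected group $L$ act canonically on a symplectic manifold with equivariant momentum map $\mu$. Let $\psi_L(x)$ be the point where the coadjoint orbit of $\mu(x)$ meets a fixed closed Weyl chamber. Then every point has an invariant open neighborhood that is good for $\psi_L$.*

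By condition (a), $\mathfrak g=\mathfrak z\oplus\mathfrak s$, where $\mathfrak z$ is the center and $\mathfrak s=[\mathfrak g,\mathfrak g]$ is the Lie algebra of a compact connected semisimple normal subgroup $S$. The $S$–action on $M$ has a unique equivariant momentum map $\mathbf J_{\mathfrak s}$. By uniqueness it is $G$–equivariant. After adding a constant, $\widehat{\mathbf J}=(\widehat{\mathbf J}_{\mathfrak z},\mathbf J_{\mathfrak s}\circ p)$, and $\mathcal H\subset\mathfrak z^*$. Let $q:\mathfrak s^*\to\mathfrak t^*_+$ be the quotient map onto a closed Weyl chamber of $S$, and put

$$\psi=(\widehat{\mathbf J}_{\mathfrak z},\ q\circ\mathbf J_{\mathfrak s}\circ p):\widehat M\to E=\mathfrak z^*\times\mathfrak t^* .$$

We check the hypotheses of Proposition 6.1.

*Symmetries.* Lift a $G$–invariant Riemannian metric to $\widehat M$. Since $g^*\alpha=\operatorname{Ad}^*_{g^{-1}}\alpha$, every $g\in G$ lifts to $\widehat M$. Let $\Gamma$ be the group of all these lifts. If $\gamma$ lifts $g$, then

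$$\widehat{\mathbf J}\circ\gamma=\operatorname{Ad}^*_{g^{-1}}\widehat{\mathbf J}+c_\gamma,\qquad c_\gamma\in\mathfrak z^* .$$

After multiplication of $g$ by an element of $S$, the isometry $\operatorname{Ad}^*_{g^{-1}}$ preserves $\mathfrak t_+^*$. This yields $\rho_\gamma$. If $C\subset E$ is bounded, then $\widehat{\mathbf J}$ is bounded on $\psi^{-1}(C)$. Condition (b) then provides a compact $Q$ with $\psi^{-1}(C)\subset\Gamma\cdot Q$.

*Good neighborhoods.* Let $x\in\widehat M$ and $m=p(x)$. Let $L$ be the product of $S$ and the identity component of $G_m$. It is a compact connected group with Lie algebra $\mathfrak l=\mathfrak s+\mathfrak g_m=\mathfrak z_1\oplus\mathfrak s$, where $\mathfrak z_1\subset\mathfrak z$. The orbit $L\cdot m=S\cdot m$ has finite fundamental group, so $\alpha$ has no periods on it. Hence the $L$–action lifts to $\widehat M$.

For $l\in L$, the difference $\widehat{\mathbf J}_{\mathfrak z}\circ l-\widehat{\mathbf J}_{\mathfrak z}$ is constant. It defines a continuous homomorphism $L\to\mathfrak z^*$, which vanishes by compactness. So $\widehat{\mathbf J}_{\mathfrak z}$ is $L$–invariant, and the $\mathfrak l^*$–component $\mu$ of $\widehat{\mathbf J}$ is an equivariant momentum map for $L$. Let $\zeta_1,\dots,\zeta_k$ be a basis of a complement of $\mathfrak z_1$ in $\mathfrak z$, and put $u_j=\widehat{\mathbf J}^{\zeta_j}-\widehat{\mathbf J}^{\zeta_j}(x)$. Up to an affine isomorphism, $\psi=(\psi_L,u)$.

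The vectors $X_{u_j}(x)$ are fixed by $L_x$. They are independent modulo $\mathfrak l\cdot x$, because $\mathfrak g_m\subset\mathfrak l$. So there are $L$–invariant functions $f_1,\dots,f_k$ such that the $L$–invariant matrix $\mathbf du_j(X_{f_i})$ is invertible at $x$. Combining the $X_{f_i}$ with the inverse matrix, we obtain $L$–invariant vector fields $Y_i$ near $L\cdot x$ with

$$\mathbf d\mu(Y_i)=0,\qquad\mathbf du_j(Y_i)=\delta_{ij}.$$

Let $Z_0$ be a small invariant neighborhood of $L\cdot x$ in the submanifold $\{u=0\}$, and let $I\subset\mathbb R^k$ be a small open cube around $0$. Let $\Theta(z,t)$ be the point reached from $z\in Z_0$ by following $Y_1,\dots,Y_k$ for times $t_1,\dots,t_k$. Since $u(\Theta(z,t))=t$, the map $\Theta$ is an equivariant diffeomorphism of $Z_0\times I$ onto an open set. In these coordinates,

$$\psi(z,t)=(\psi_L(z),t).$$

Theorem 6.2 gives a neighborhood $U_1\subset Z_0\times I$ of $x$ that is good for $\psi_L$. Let $Z_1\subset Z_0$ be its projection. Then $\psi_L(Z_1)=\psi_L(U_1)$ is convex. The fibers of $\psi_L|_{Z_1}$ are projections of connected sets. For $O\subset Z_1$ open, $\psi_L(O)=\psi_L(U_1\cap(O\times I))$ is open in $\psi_L(Z_1)$. Hence $Z_1\times I$ is a neighborhood of $x$ that is good for $\psi$.

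*Conclusion.* By Proposition 6.1, $\psi$ has connected fibers and is open onto its image. Let $\nu=\widehat{\mathbf J}(x)$. Then $\widehat{\mathbf J}^{-1}(\nu)/S_\nu$ is homeomorphic to $\psi^{-1}(\psi(x))/S$, which is connected. The coadjoint isotropy group $S_\nu$ is connected, so $\widehat{\mathbf J}^{-1}(\nu)$ is connected.

Finally, let $h_n\to0$ in $\mathcal H$. The points $\psi(x)+h_n=\psi(h_n\cdot x)$ lie in the image of $\psi$. By openness, there are $y_n\to x$ with $\psi(y_n)=\psi(x)+h_n$. The points $\mathbf J_{\mathfrak s}(p(y_n))$ lie on the coadjoint orbit of $\mathbf J_{\mathfrak s}(p(x))$ and converge to it. So there are $s_n\to e$ in $S$ that move them to $\mathbf J_{\mathfrak s}(p(x))$. The points $x_n=s_n\cdot y_n$ have the required properties. ∎
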